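\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,array}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}

\newcommand{\ah}{\mathfrak a}
\newcommand{\be}{\mathfrak b}
\newcommand{\ce}{\mathfrak c}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\me}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\es}{\mathfrak s}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\z}{\mathfrak z}
\newcommand{\slN}{\mathfrak{sl}_N}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\BC}{\mathbb C}
\newcommand{\ap}{\alpha}
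\newcommand{\esi}{\varepsilon}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\CP}{\textsf{CP}}
\newcommand{\GR}[2]{\mathsf{#1}_{#2}}
\newcommand{\curle}{\preccurlyeq}
\newcommand{\curge}{\succcurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Commutative polarisations of $B$-stable subalgebras]{Commutative polarisations of subalgebras normalised by a Borel subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a Borel subgroup of a complex simple algebraic group with Lie algebra $\g$. We determine all $B$-stable subalgebras of $\g$ that have a commutative polarisation, and all commutative polarisations of each of them. This extends Panyushev's classification for the nilradicals of parabolic subalgebras. For the ad-nilpotent ideals of a Borel subalgebra, the existence criterion is proved without case-by-case analysis.
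\end{abstract}
\maketitle

\section{Introduction}

For a finite-dimensional complex Lie algebra $\q$ and $\eta\in\q^*$, write $\q^\eta$ for the kernel of the form $(x,y)\mapsto\eta([x,y])$. The least value of $\dim\q^\eta$ is the \emph{index} $\ind\q$, and the points where it is attained are called \emph{regular}. An abelian subalgebra is isotropic for all these forms, so its dimension is at most $\bb(\q)=(\dim\q+\ind\q)/2$. One that reaches this bound is a \emph{commutative polarisation} (\CP) of $\q$. The general theory is due to Ooms~\cite{ooms} and Elashvili--Ooms~\cite{EO}.

Let $\g$ be simple, with Borel subalgebra $\be=\te\oplus\ut$, Borel subgroup $B$, and highest root $\theta$. Elashvili and Ooms found a \CP\ in the nilradical of every parabolic subalgebra in types $\GR An$ and $\GR Cn$ \cite[Theorem~6.2]{EO}. Panyushev then settled the existence problem for nilradicals in all types \cite[Theorems~3.10 and~4.1]{CP}. His answer uses the decomposition $\ut=\bigoplus_{\beta\in\K}\h_\beta$ into Heisenberg algebras indexed by the Kostant cascade $\K$. A simple root $\ap$ is \emph{commutative} if its coefficient in $\theta$ is $1$. It then defines an abelian nilradical $\n_\ap$, with \emph{optimisation} $\tilde\n_\ap=\bigoplus_{\beta\curge\ap}\h_\beta$. By~\cite{CP}, the nilradicals with a \CP\ are $\h_\theta$ and those lying in some $\tilde\n_\ap$. The other nilradicals are excluded there type by type. The sequel~\cite{Frob} studies stabilisers and symmetric invariants, again for nilradicals.

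We treat {\bf all} $B$-stable subalgebras of $\g$, that is, all ideals of standard parabolic subalgebras, and we find {\bf all} their \CP's. There are three results.

\smallskip
{\bf I.} An ideal $\ce\subset\ut$ of $\be$ has a \CP\ if and only if it satisfies (H) or (A) below (Theorems~\ref{thm:yes} and~\ref{thm:no}).
\begin{itemize}
\item[(H)] $\ce\subset\h_\theta+\ah_0$ for some abelian ideal $\ah_0$ of $\be$.
\item[(A)] There is a commutative simple root $\ap$ such that $\ce\subset\tilde\n_\ap$ and, for every $\beta\in\K$, one of the spaces $\ce\cap\h_\beta$, $\n_\ap\cap\h_\beta$ contains the other.
\end{itemize}
The summand $\ah_0$ in (H) and the nesting requirement in (A) are invisible for nilradicals, but neither can be dropped (Example~\ref{ex:new}).

\smallskip
{\bf II.} If such an ideal has a \CP, then its \CP's are those of an explicitly constructed ideal $\es\subset\ce$ of nilpotency class at most two. They are parametrised by a Lagrangian Grassmannian (possibly a point), by all subspaces of a vector space, by the maximal isotropic subspaces of an even-dimensional quadratic space, by two points, or by a projective line (Theorem~\ref{thm:all}). For nilradicals, Corollary~\ref{cor:nil} completes the list of $B$-stable \CP's exhibited in~\cite{CP} to the list of all \CP's.

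\smallskip
{\bf III.} A $B$-stable subalgebra $\q$ has a \CP\ if and only if $\q\cap\ut$ has one and two conditions involving the longest element of the Weyl group hold (Theorem~\ref{thm:q}). Non-solvable examples exist only in type $\GR An$. The \CP's of $\q$ are then those of $\q\cap\ut$, except for one subalgebra of $\slN$ and its image under the diagram automorphism (Theorem~\ref{thm:qall}).

\smallskip
The starting point is the open $B$-orbit in $\ut^*$ found by Joseph~\cite{jos} and Kostant~\cite{ko}. It reduces the existence problem to one about pairs of roots (Section~\ref{s:cascade}). The main new ingredient is Proposition~\ref{prop:key}: an abelian ideal that contains a \CP\ of some $\h_\beta$ with $\beta\ne\theta$ lies in an abelian nilradical. Its proof is uniform, and so is the whole proof of~{\bf I}. The tables of root systems enter only in {\bf II}, {\bf III}, and in Section~\ref{s:lists}, where {\bf I} is written out for each type.

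\smallskip
\underline{Main notation}.
\begin{itemize}
\item[--] $\Delta\supset\Delta^+\supset\Pi$ are the sets of all, positive, and simple roots, and $w_0$ is the longest element of the Weyl group;
\item[--] $[\gamma:\ap]$ is the coefficient of $\ap\in\Pi$ in $\gamma$, and $\supp\gamma=\{\ap\mid[\gamma:\ap]\ne0\}$; for elements of the root lattice, $\gamma\curle\delta$ means that $[\gamma:\ap]\le[\delta:\ap]$ for all $\ap$;
\item[--] $\g_\gamma=\BC e_\gamma$ is a root space, and $\Delta(V)$ is the set of roots of a $\te$-stable subspace $V$;
\item[--] an \emph{ideal}, without qualification, is a $B$-stable subspace of $\ut$; a \CP-\emph{ideal} is a \CP\ that is an ideal in this sense;
\item[--] $\n_T$ is the nilradical generated as an ideal by $T\subset\Pi$, and $\n_\ap=\n_{\{\ap\}}$;
\item[--] $\varpi_i^\vee\in\te$ are the fundamental coweights; simple roots are numbered as in~\cite{VO,CP};
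\item[--] for $\slN$, we put $i'=N+1-i$, so that $\K=\{\esi_i-\esi_{i'}\mid i<i'\}$.
\end{itemize}

\section{The cascade and the index of an ideal}\label{s:cascade}

\subsection{Generalities on \CP's}
For an abelian subalgebra $\ah\subset\q$ and $\eta\in\q^*$, define
\[
 \Psi_\eta:\q\to\ah^*,\qquad \Psi_\eta(x)(a)=\eta([x,a]).
\]
The following is essentially in \cite[Lemmas~1.2, 1.3 and Theorem~4.1]{EO}.

\begin{lm}\label{lm:gen}
\leavevmode
\begin{enumerate}
\item If $\ker\Psi_\eta=\ah$ for some $\eta$, then $\ah$ is a \CP. If $\ah$ is a \CP, then $\ker\Psi_\eta=\ah$ for all regular $\eta$.
\item A \CP\ of $\q$ contains $\q^\eta$ for all regular $\eta$, is its own centraliser in $\q$, and is a \CP\ of every subalgebra containing it.
\item If a $B$-stable subalgebra of $\g$ has a \CP, then it has a \CP-ideal.
\end{enumerate}
\end{lm}
\begin{proof}
The equality $\ker\Psi_\eta=\ah$ says that $\ah$ is maximal isotropic, that is, $2\dim\ah=\dim\q+\dim\q^\eta$. This gives (1), and (2) follows. The \CP's form a closed subset of a Grassmannian, so in (3) there is a $B$-stable one, $\ah$. If $0\ne t\in\ah\cap\te$, then $\ah$ contains every $e_\gamma$ with $\gamma\in\Delta^+$ and $\gamma(t)\ne0$, and is not abelian. Hence $\ah\cap\te=0$. Then $\ah$ has no negative roots either.
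\end{proof}

We often use the fact that positive roots $\gamma\curle\delta$ are joined by a \emph{saturated chain}, that is, a sequence of roots whose successive differences are simple. In particular, ideals correspond to upper sets in $(\Delta^+,\curle)$, and every nonzero ideal contains $\g_\theta$.

\subsection{The cascade and its pairs}
The cascade of an irreducible root system consists of the highest root and the cascades of the components of the subsystem orthogonal to it. For $\beta\in\K$, let $\Delta\langle\beta\rangle$ be the irreducible subsystem with basis $\supp\beta$; its highest root is $\beta$. Put
\[
 \cH_\beta=\{\gamma\in\Delta\langle\beta\rangle\mid(\gamma,\beta)>0\},\qquad
 \Phi(\beta)=\Pi\cap\cH_\beta,\qquad \h_\beta=\bigoplus_{\gamma\in\cH_\beta}\g_\gamma .
\]
Thus a positive root of $\Delta\langle\beta\rangle$ is in $\cH_\beta$ exactly when its support meets $\Phi(\beta)$. We need the following standard facts, see \cite[Section~2]{jos}, \cite{ko}, \cite[Section~2]{CP}.
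\begin{itemize}
\item $\K$ is strongly orthogonal, $w_0=\prod_{\beta\in\K}s_\beta$, and $\Delta^+=\bigsqcup_{\beta\in\K}\cH_\beta$.
\item If $\beta'\prec\beta$ in $\K$, then $\supp\beta'\subset\supp\beta\setminus\Phi(\beta)$. Incomparable elements of $\K$ have mutually orthogonal supports.
\item $(\gamma,\beta^\vee)=1$ for $\gamma\in\cH_\beta\setminus\{\beta\}$.
\item $\Phi(\beta)$ is a single root unless $\Delta\langle\beta\rangle$ is of type $\GR Am$, $m\ge2$, when it consists of the two end nodes.
\end{itemize}
A saturated chain from $\Phi(\beta)$ to $\beta$ stays in $\cH_\beta$. Hence $\cH_\beta$ generates the root lattice of $\Delta\langle\beta\rangle$.

\begin{df}
For $\gamma\in\cH_\beta\setminus\{\beta\}$, set $\gamma^*=\beta-\gamma\in\cH_\beta$. The sets $\{\gamma,\gamma^*\}$ are called \emph{pairs}.
\end{df}

Two positive roots have their sum in $\K$ if and only if they form a pair. Indeed, if $\gamma+\delta=\beta\in\K$, then both lie in $\Delta\langle\beta\rangle$, and their values on $\beta^\vee$ are at most $1$ and add up to $2$.

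\begin{lm}\label{lm:dich}
If the roots of an ideal $\ce$ include a pair of $\cH_\beta$, then $\Delta(\ce)$ meets every pair of $\cH_\beta$.
\end{lm}
\begin{proof}
Let $\gamma,\gamma^*\in\Delta(\ce)\cap\cH_\beta$, and let $\{\delta,\delta^*\}\subset\cH_\beta$. Since $(\gamma,\delta)+(\gamma,\delta^*)>0$, we may assume that $(\gamma,\delta)>0$. Then $\gamma-\delta\in\Delta\cup\{0\}$, so either $\delta\curge\gamma$ or $\delta^*\curge\gamma^*$.
\end{proof}

\subsection{The index}
Let $\{\xi_\gamma\}$ be the basis of $\ut^*$ dual to $\{e_\gamma\}$, and let $\zeta=\sum_{\beta\in\K}\xi_\beta$ be the \emph{cascade point}. The same letters denote restrictions to ideals. Write $\K(\ce)=\K\cap\Delta(\ce)$.

\begin{prop}\label{prop:index}
Let $\ce$ be an ideal.
\begin{enumerate}
\item The orbit $B{\cdot}\zeta$ is open in $\ce^*$. In particular, $\zeta$ is regular.
\item The space $\ce^\zeta$ is spanned by the $e_\gamma\in\ce$ such that $\gamma$ does not belong to a pair contained in $\Delta(\ce)$. Moreover,
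\begin{equation}\label{eq:b}
 \bb(\ce)=\sum_{\beta\in\K}\min\Bigl\{\dim(\ce\cap\h_\beta),\ \frac{\dim\h_\beta+1}{2}\Bigr\}.
\end{equation}
\item An abelian ideal $\ah\subset\ce$ is a \CP\ of $\ce$ if and only if
\begin{equation}\label{eq:crit}
 \gamma\in\Delta(\ce)\setminus\Delta(\ah)\ \Longrightarrow\ \gamma\notin\K\ \text{ and }\ \gamma^*\in\Delta(\ah).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
For positive $\gamma,\delta$, we have $\zeta([e_\gamma,e_\delta])\ne0$ exactly when $\{\gamma,\delta\}$ is a pair. Hence, in $\ut^*$, the space $\ut{\cdot}\zeta$ is spanned by the $\xi_\gamma$ with $\gamma\notin\K$, while $\te{\cdot}\zeta$ is spanned by the others. So $B{\cdot}\zeta$ is dense in $\ut^*$, and therefore in $\ce^*$. The same description of the form gives $\ce^\zeta$ and, with Lemma~\ref{lm:gen}(1), part (3). Finally, $\bb(\ce)$ is $\dim\ce$ minus the number of pairs in $\Delta(\ce)$, which is \eqref{eq:b} by Lemma~\ref{lm:dich}.
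\end{proof}

\begin{rmk}
Part (1) is known, see \cite{jos,ko} and \cite[Section~3]{orbits}. For nilradicals, the index is computed in \cite{jos} and the stabiliser in \cite{Frob}. In type $\GR An$, the index of an ideal is also covered by the formula of Coll--Mayers--Russoniello~\cite{CMR}.
\end{rmk}

\section{On ideals with commutative polarisation}\label{s:yes}

We begin with the sufficiency of (H) and (A). The two propositions extend \cite[Propositions~3.1 and~3.3]{CP}.

\begin{prop}\label{prop:H}
Let $0\ne\ce\subset\h_\theta+\ah_0$, where $\ce$ is an ideal and $\ah_0$ is an abelian ideal. Let $\ah$ be maximal among the abelian ideals with $\ce\cap\ah_0\subset\ah\subset\ce$. Then $\ah$ is a \CP\ of $\ce$.
\end{prop}
\begin{proof}
Since $\ah\ne0$, we have $\Delta(\ce)\setminus\Delta(\ah)\subset\cH_\theta\setminus\{\theta\}$. Suppose that \eqref{eq:crit} fails, and choose $\gamma\in\Delta(\ce)\setminus\Delta(\ah)$ maximal subject to $\gamma^*\notin\Delta(\ah)$. If $\delta\succ\gamma$ and $\delta\notin\Delta(\ah)$, then $\delta^*\in\Delta(\ah)$ by this choice. This is impossible, because $\delta^*\prec\gamma^*$. Hence $\ah'=\ah\oplus\g_\gamma$ is an ideal. Its roots include no pair of $\cH_\theta$, so the ideal $[\ah',\ah']$ does not contain $\g_\theta$ and is zero. This contradicts the maximality of $\ah$.
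\end{proof}

\begin{prop}\label{prop:A}
Let $\ce$ be an ideal and $\ap$ a commutative simple root. Then $\ce\cap\n_\ap$ is a \CP\ of $\ce$ if and only if {\rm (A)} holds for this $\ap$.
\end{prop}
\begin{proof}
If $\beta\in\K$ and $\beta\curge\ap$, then $[\beta:\ap]=1$. So $\Delta(\n_\ap)$ contains $\beta$ and exactly one root from each pair of $\cH_\beta$.

Assume (A), and let $\gamma\in\cH_\beta$ be a root of $\ce$ but not of $\n_\ap$. Then $\beta\curge\ap$, hence $\gamma\ne\beta$ and $\gamma^*\in\Delta(\n_\ap)$. The nesting must be $\ce\cap\h_\beta\supset\n_\ap\cap\h_\beta$. Thus $\gamma^*\in\Delta(\ce)$, and \eqref{eq:crit} holds.

Conversely, assume \eqref{eq:crit} for $\ah=\ce\cap\n_\ap$. If $\ce\cap\h_\beta\ne0$, then $\beta\in\K(\ce)\subset\Delta(\n_\ap)$. Hence $\ce\subset\tilde\n_\ap$. If $\ce\cap\h_\beta\not\subset\n_\ap$, then $\Delta(\ce)$ contains a pair of $\cH_\beta$. By Lemma~\ref{lm:dich} and \eqref{eq:crit}, $\Delta(\ah)$ meets every pair of $\cH_\beta$, so $\ah\cap\h_\beta=\n_\ap\cap\h_\beta$.
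\end{proof}

Together these prove one half of the criterion.

\begin{thm}\label{thm:yes}
Every ideal satisfying {\rm (H)} or {\rm (A)} has a \CP.
\end{thm}

\section{On ideals without commutative polarisation}\label{s:no}

\begin{thm}\label{thm:no}
Every ideal that has a \CP\ satisfies {\rm (H)} or {\rm (A)}.
\end{thm}

This rests on the following property of abelian ideals. The idea is to read off a minuscule coweight from the sum of the roots of $\ah\cap\h_\theta$.

\begin{prop}\label{prop:key}
Let $\ah$ be an abelian ideal and $\beta\in\K\setminus\{\theta\}$. Suppose that $\Delta(\ah)$ contains $\beta$ and meets every pair of $\cH_\beta$. Then $\ah\subset\n_\ap$ for a commutative simple root $\ap\in\supp\beta$.
\end{prop}
\begin{proof}
Put $\cH=\cH_\theta$ and $A=\cH\cap\Delta(\ah)$.

{\bf (1)} Let $\gamma$ be a positive root orthogonal to $\theta$. Then $\cH$ is a union of $\gamma$-strings and is stable under $s_\gamma$. Therefore
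\begin{equation}\label{eq:ineq}
 \sum_{\nu\in A}(\nu,\gamma^\vee)\ \le\ \frac12\sum_{\nu\in\cH}|(\nu,\gamma^\vee)|\ \le\ \frac12\sum_{\nu\in\cH}(\nu,\gamma^\vee)^2 .
\end{equation}
The last term is positive, since $\cH$ spans $\te^*$. Let $F(\gamma)\le1$ be the ratio of the first term to the last. Then $F(\gamma)=1$ if and only if
\begin{equation}\label{eq:tight}
 \nu,\ \nu+\gamma\in\cH\ \Longrightarrow\ \nu\notin A\ \text{ and }\ \nu+\gamma\in A .
\end{equation}
Indeed, both conditions say that the $\gamma$-strings in $\cH$ have at most two elements, and that $A$ contains the upper, but not the lower, element of each two-element string.

If $\gamma\in\Delta(\ah)$, then \eqref{eq:tight} holds, because $\ah$ is an abelian ideal. So $F=1$ on $\Delta(\ah)\setminus\cH$.

{\bf (2)} On the span of $\Delta\langle\beta\rangle$, the quadratic form $x\mapsto\sum_{\nu\in\cH}(\nu,x)^2$ is invariant under the Weyl group of this irreducible system. Hence it equals $c\,(x,x)$ with $c>0$, and
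\[
 F(\gamma)=\frac1c\sum_{\nu\in A}(\nu,\gamma)\qquad\text{for positive }\gamma\in\Delta\langle\beta\rangle .
\]
Thus $F$ is the restriction of a linear function there. We have $F(\beta)=1$, and $F$ equals $1$ on one member of each pair of $\cH_\beta$, hence $0$ on the other. As $\cH_\beta$ generates the root lattice of $\Delta\langle\beta\rangle$, the values of $F$ on $\supp\beta$ are integers. They are at most $1$, and one of them is positive. So $F(\ap)=1$ for some $\ap\in\supp\beta$.

{\bf (3)} Take $\nu\in\cH$ and a saturated chain from an element of $\Phi(\theta)$ to $\nu$. It lies in $\cH$, and $[\nu:\ap]$ of its steps are equal to $\ap$. By \eqref{eq:tight} for $\gamma=\ap$, every such step enters $A$ from outside, and the chain can never leave $A$. Hence $[\nu:\ap]\le1$, and $[\nu:\ap]=1$ implies $\nu\in A$. The case $\nu=\theta$ shows that $\ap$ is commutative. So $A$ contains $\cH\cap\Delta(\n_\ap)$, which consists of $\theta$ and one root from each pair. Since $A$ contains no pair,
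\[
 A=\cH\cap\Delta(\n_\ap).
\]
Finally, let $\gamma\in\Delta(\ah)\setminus\cH$. As $\gamma$ is not orthogonal to $\cH$, there are roots $\nu,\nu+\gamma\in\cH$. By \eqref{eq:tight}, their $\ap$-coefficients are $0$ and $1$. Thus $[\gamma:\ap]=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $\ah$ be a \CP-ideal of $\ce$. If $\Delta(\ce)\setminus\Delta(\ah)\subset\cH_\theta$, then (H) holds. Otherwise, by \eqref{eq:crit}, $\Delta(\ce)$ contains a pair of some $\cH_\beta$ with $\beta\ne\theta$. By Lemma~\ref{lm:dich} and \eqref{eq:crit}, $\Delta(\ah)$ contains $\beta$ and meets every pair of $\cH_\beta$. Proposition~\ref{prop:key} gives $\ah\subset\ce\cap\n_\ap$, and this is an equality because a \CP\ is maximal abelian. Now (A) follows from Proposition~\ref{prop:A}.
\end{proof}

\begin{rmk}\label{rem:nil}
This gives a uniform proof of \cite[Theorem~4.1]{CP}. Let $\n_T\ne0$ satisfy (H). If $T\subset\Phi(\theta)$, then $\n_T$ is $\h_\theta$ or an abelian nilradical. If not, $\Delta(\ah_0)$ contains a simple root $\ap$. Then $\ap$ is commutative and $\ah_0=\n_\ap$, since an abelian nilradical is its own centraliser. So $\n_T\subset\tilde\n_\ap$, as is also the case under (A).
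\end{rmk}

\section{The set of all commutative polarisations of an ideal}\label{s:all}

\subsection{The core}
Let $\ce$ be an ideal with a \CP. The set of \CP's is $B$-stable, and each of them contains $\ce^\zeta$. Hence each contains the ideal generated by $\ce^\zeta$ and lies in the centraliser $\ce'$ of that ideal in $\ce$. (That ideal is the Frobenius semiradical of Ooms; cf.\ \cite[Remark~1.5]{EO} and \cite{Frob}.) The centraliser $\ce'$ is again an ideal, and by Lemma~\ref{lm:gen}(2) it has the same \CP's as $\ce$.

\begin{df}
The \emph{core} $\es$ of $\ce$ is the term at which the sequence $\ce\supset\ce'\supset\ce''\supset\cdots$ stabilises.
\end{df}

Proposition~\ref{prop:index}(2) makes each step a computation with sets of roots. By construction, $\es^\zeta$ is the centre $\z$ of $\es$. Therefore
\begin{equation}\label{eq:core}
 \es=\z\oplus E,\qquad \bb(\es)=\dim\z+\tfrac12\dim E,
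\end{equation}
where $E$ is the sum of root spaces over all pairs contained in $\Delta(\es)$.

\subsection{Five gradings}
Consider an upper set $\theta=\beta_1\succ\dots\succ\beta_k$ of $\K$ such that $k\ge2$, $\beta_k\notin\Pi$, and $\supp\beta_k$ contains a commutative simple root. Call it a \emph{special chain}. The lists of cascades \cite[Section~6]{CP} show that the special chains are those in Table~\ref{t:1}. There $\beta_i=\esi_i-\esi_{i'}$, $2\esi_i$, and $\esi_{2i-1}+\esi_{2i}$ in the three classical cases, respectively.

In each case $h=\sum_{i\le k}\beta_i^\vee$ is dominant; it equals $\varpi_1^\vee+\varpi_5^\vee$ for $\GR E6$ and $\varpi_2^\vee$ for $\GR E7$. It defines a grading $\g=\bigoplus_{|j|\le2}\g(j)$ with $\g(1)\oplus\g(2)=\n_{\Phi(\beta_k)}$, and $\beta_k$ is the smallest root of $\g(2)$. Let $\me$ be the sum of the simple ideals of $\g(0)$ that act non-trivially on $\g(2)$.

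\begin{table}[ht]
\caption{Special chains}\label{t:1}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
$\g$ & $\me$ & $\g(1)$ & subspaces $Y\subset\g(1)$\\ \hline
$\slN$ & $\mathfrak{sl}(V_1)\oplus\mathfrak{sl}(V_2)$ & $\Hom(W,V_1)\oplus\Hom(V_2,W)$ & $\Hom(W/L,V_1)\oplus\Hom(V_2,L)$\\
$2\le k<N/2$ & $\dim V_i=k$ & $\dim W=N-2k$ & $L\subset W$ arbitrary\\ \hline
$\mathfrak{sp}_{2n}$ & $\mathfrak{sl}(V)$ & $V\otimes W$, $W$ symplectic & $V\otimes L$\\
$2\le k<n$ & $\dim V=k$ & $\dim W=2n-2k$ & $L\subset W$ Lagrangian\\ \hline
$\mathfrak{so}_{2n}$ & $\mathfrak{sl}(V)$ & $V\otimes W$, $W$ orthogonal & $V\otimes L$\\
$2\le k<n/2$ & $\dim V=2k$ & $\dim W=2n-4k$ & $L\subset W$ maximal isotropic\\ \hline
$\GR E6$, $k=2$ & $\mathfrak{so}_8$ & $S^+\oplus S^-$, $\dim S^\pm=8$ & $S^+$ and $S^-$\\ \hline
$\GR E7$, $k=2$ & $\mathfrak{so}_{10}$ & $S^+\otimes\BC^2$, $\dim S^+=16$ & $S^+\otimes L$, $L\subset\BC^2$ a line
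\end{tabular}
\end{table}

Here $S^\pm$ are half-spin modules. The last column lists the abelian $\me$-submodules of $\g(1)$ of half its dimension. In the classical cases this follows from the form of the bracket, which is the composition of maps, or $\langle w,w'\rangle\,vv'$, or $(w,w')\,v\wedge v'$. In the exceptional cases every half-dimensional submodule is abelian, being conjugate to $\g(1)\cap\n_\ap$ for a commutative $\ap$.

For $y\in\g(-2)$, let $\omega_y(a,b)=\kappa(y,[a,b])$ on $\g(1)$, where $\kappa$ is the Killing form. Put $e=\sum_{i\le k}e_{\beta_i}$ and choose $f\in\sum_{i\le k}\g_{-\beta_i}$ so that $(e,h,f)$ is an $\mathfrak{sl}_2$-triple. The form $\omega_f$ is non-degenerate, and $\perp$ refers to it.

\begin{lm}\label{lm:m}
If a subspace $Y\subset\g(1)$ satisfies $[Y,Y^\perp]=0$, then it is $\me$-stable.
\end{lm}
\begin{proof}
Let $y\in\g(-2)$, $x=[e,y]$, and $a\in\g(1)$. Since $\g(\pm3)=0$, we have $[x,a]=[e,[y,a]]$ and $[f,[x,a]]=[y,a]$. Hence $\omega_f([x,a],b)=\omega_y(a,b)$, which vanishes for $a\in Y$ and $b\in Y^\perp$. So $Y$ is stable under the Lie algebra $\me'$ generated by $[e,\g(-2)]$.

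There is an orthogonal decomposition $\g(0)=\g(0)^e\oplus[e,\g(-2)]$, in which the centraliser $\g(0)^e$ normalises the second summand. Thus $\me'$ is an ideal of $\g(0)$. A simple ideal of $\g(0)$ not contained in $\me'$ is orthogonal to $\me'$. It therefore centralises $e$, and hence also $[\g(0),e]=\g(2)$. This shows that $\me\subset\me'$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:all}
Let $\ce$ be an ideal with a \CP, $\es$ its core, and $\z$ the centre of $\es$.
\begin{enumerate}
\item If $[\es,\es]\subset\g_\theta$, then the \CP's of $\ce$ are the preimages of the Lagrangian subspaces of the symplectic space $\es/\z$. In particular, the \CP\ is unique if $\es$ is abelian.
\item Otherwise $\K([\es,\es])$ is a special chain, $Z=\z\cap\g(1)$ is an $\me$-submodule, and the \CP's of $\ce$ are the spaces $\z+Y$, where $Y$ is as in Table~\ref{t:1} and $Y\supset Z$.
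\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is clear from \eqref{eq:core}. In case (2), the upper set $\K([\es,\es])$ consists of the $\beta$ such that $\Delta(\es)$ contains a pair of $\cH_\beta$. It has an element other than $\theta$, for otherwise $E\subset\h_\theta$. As in the proof of Theorem~\ref{thm:no}, a \CP-ideal of $\es$ lies in some abelian $\n_\ap$, so $\K(\es)\subset\Delta(\n_\ap)$. Hence $\K([\es,\es])=\{\beta_1,\dots,\beta_k\}$ is a special chain.

Let $\gamma\in\Delta(E)\cap\cH_{\beta_i}$ and $j\ne i$, $j\le k$. As $e_{\beta_j}$ is central in $\es$, both $(\gamma,\beta_j)$ and $(\gamma^*,\beta_j)$ are non-negative. Their sum is zero, so both vanish. Thus $\gamma(h)=1$ and $E\subset\g(1)$.

The positive roots outside $\bigcup_{i\le k}\cH_{\beta_i}$ vanish on $h$. Hence $\Delta(\g(1))$ is a union of pairs from these $k$ sets, and $\omega_f(e_\gamma,e_\delta)\ne0$ only if $\delta=\gamma^*$. By Lemma~\ref{lm:dich}, $\Delta(\es)$ meets all these pairs. It contains both members of those in $\Delta(E)$, and exactly one member, a root of $Z$, of each of the others. Consequently,
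\[
 Z^\perp=Z\oplus E=\es\cap\g(1),\qquad \dim\g(1)=2\dim Z+\dim E .
\]
In particular, $[Z,Z^\perp]=0$, and $Z$ is $\me$-stable by Lemma~\ref{lm:m}.

By \eqref{eq:core}, the \CP's of $\es$ are therefore the spaces $\z+Y$, where $Z\subset Y\subset Z^\perp$, $[Y,Y]=0$, and $2\dim Y=\dim\g(1)$. The last two conditions give $Y=Y^\perp$. So the inclusion $Y\subset Z^\perp$ follows from $Z\subset Y$, and $Y$ is $\me$-stable by Lemma~\ref{lm:m}. These $Y$ are exactly the ones in the table.
\end{proof}

The condition $Y\supset Z$ is easily made explicit. For $\slN$, we have $Z=\Hom(W/W_1,V_1)\oplus\Hom(V_2,W_0)$ with $W_0\subsetneq W_1$, and it reads $W_0\subset L\subset W_1$. For $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n}$, we have $Z=V\otimes W_0$ with $W_0$ isotropic, and $L/W_0$ runs over the maximal isotropic subspaces of $W_0^\perp/W_0$. For $\GR E6$ and $\GR E7$, we have $Z=0$ because $2\dim Z<\dim\g(1)$. This gives the parameter spaces named in the Introduction.

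\begin{cl}\label{cor:nil}
Let $\n_T\ne\h_\theta$ be a nonzero nilradical with a \CP, and let $\beta$ be the smallest element of $\K(\n_T)$.
\begin{enumerate}
\item If $\beta\in\Pi$ or $\Phi(\beta)\not\subset T$, then $T\cap\Phi(\beta)$ is a single root $\mu$, and $\n_\mu$ is the only \CP\ of $\n_T$.
\item Otherwise $\K(\n_T)$ is a special chain, and the \CP's of $\n_T$ are the spaces $Y\oplus\g(2)$, for all $Y$ in Table~\ref{t:1}.
\end{enumerate}
\end{cl}
\begin{proof}
By Remark~\ref{rem:nil}, $\K(\n_T)$ is a chain lying above a commutative simple root. The minimality of $\beta$ gives $\varnothing\ne T\cap\supp\beta\subset\Phi(\beta)$. In case (1), either $\mu\in\K$ or $\mu^*\notin\Delta(\n_T)$. So $e_\mu\in\n_T^\zeta$, and every \CP\ contains the ideal $\n_\mu$, which is then maximal abelian.

In case (2), every \CP\ contains the ideal $\g(2)$ generated by $e_\beta$. The roots in $T\setminus\Phi(\beta)$ belong to the sets $\Phi(\beta_i)$, $i<k$, and these are simple roots of $\me$. So the centraliser of $\g(2)$ in $\n_T$ is $\g(1)\oplus\g(2)$. This ideal is its own core, with $\z=\g(2)$ and $Z=0$.
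\end{proof}

\section{Arbitrary $B$-stable subalgebras}\label{s:q}

Let $\q\ne0$ be a $B$-stable subalgebra of $\g$, and put $\ce=\q\cap\ut$. For $\gamma\in\Delta^+$, write $\bar\gamma=-w_0\gamma$. Stability under $B$ has two immediate consequences.
\begin{itemize}
\item[(S1)] A positive root that does not vanish on $\q\cap\te$ belongs to $\Delta(\ce)$.
\item[(S2)] If $\gamma\in\Delta^+$ and $-\gamma\in\Delta(\q)$, then $\q$ contains the simple subalgebra with simple roots $\supp\gamma$. In particular, $\gamma^\vee\in\q$.
\end{itemize}
So $\q$ is solvable if and only if $\q\subset\be$.

\begin{lm}\label{lm:neg}
Suppose that $\q$ has a \CP\ and $-\mu\in\Delta(\q)$ for some $\mu\in\Pi$. Then $\g=\slN$ and $(\mu,\bar\mu)=0$.
\end{lm}
\begin{proof}
Let $\ah$ be a \CP-ideal of $\q$. It is a \CP\ of $\ce$, so $\K(\ce)\subset\Delta(\ah)$. By Proposition~\ref{prop:index}(1), there is a regular $\eta\in\q^*$ with $\eta|_\ce=\zeta$. Since $\ker\Psi_\eta=\ah\subset\ce$, the vector $\Psi_\eta(e_{-\mu})$ is not in $M=\Psi_\eta(\q\cap\be)$. The space $M$ contains $\xi_\delta$ whenever $\delta\in\Delta(\ah)\setminus\K$ and $\delta^*\in\Delta(\ce)$.

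Now $\Psi_\eta(e_{-\mu})$ is a combination of the $\xi_\delta$, $\delta\in\Delta(\ah)$, with $\delta=\mu$ or $\delta-\mu\in\K(\ce)$. The term $\xi_\mu$, if present, lies in $M$. Indeed, if $\mu\in\K$, then $\Psi_\eta(\mu^\vee)=2\xi_\mu$. If $\mu\notin\K$, then $\supp\mu^*$ contains $\mu$ or a neighbour of $\mu$, so $\mu^*\in\Delta(\ce)$ by (S1) and (S2). Hence there is $\beta'\in\K(\ce)$ such that $\delta=\beta'+\mu$ is a root and $\delta^*\notin\Delta(\ce)$. Here $\delta\notin\K$ by strong orthogonality.

Let $\mu\in\Phi(\beta)$. As $\beta'+\mu$ is a root, $\mu$ is adjacent to $\supp\beta'$ but not in it. So $\beta'\prec\beta$ and $\delta,\delta^*\in\cH_\beta$. The support of $\delta^*$ meets $\Phi(\beta)$, but it avoids $\mu$, since $\mu\in\Delta(\ce)$. Therefore $\Delta\langle\beta\rangle$ is of type $\GR Am$, $\mu$ is one of its end nodes, and $\beta'$ is a sum of distinct interior nodes. In particular, $m\ge3$.

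If $\g\ne\slN$, every interior node of the Dynkin diagram has coefficient at least $2$ in $\theta$, so $2\beta'\curle\theta$. By \eqref{eq:CDR} below, this contradicts $\beta'\in\Delta(\ah)$. Thus $\g=\slN$, and $\Phi(\beta)=\{\mu,\bar\mu\}$ consists of two non-adjacent nodes.
\end{proof}

We have used the criterion of Chari--Dolbin--Ridenour \cite[Theorem~1]{CDR}: for $\Gamma\subset\Delta^+$,
\begin{equation}\label{eq:CDR}
 \Gamma\ \text{generates an abelian ideal}\iff \gamma+\delta\not\curle\theta\ \text{ for all }\gamma,\delta\in\Gamma,
\end{equation}
where $\gamma=\delta$ is allowed.

\begin{thm}\label{thm:q}
A $B$-stable subalgebra $\q$ has a \CP\ if and only if the following three conditions hold:
\begin{itemize}
\item[(i)] $\ce=\q\cap\ut$ satisfies {\rm (H)} or {\rm (A)};
\item[(ii)] $w_0$ fixes no nonzero element of $\q\cap\te$;
\item[(iii)] either $\q\subset\be$, or $\g=\slN$ and $\Delta(\q)\cap w_0\Delta(\q)=\varnothing$.
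\end{itemize}
In that case $\bb(\q)=\bb(\ce)$.
\end{thm}
\begin{proof}
Let $\Lambda=\{\gamma\in\Delta^+\mid-\gamma\in\Delta(\q)\}$, and consider the condition
\begin{itemize}
\item[$(*)$] $\Lambda=\varnothing$, or $\g=\slN$ and $(\mu,\bar\mu)=0$ for all $\mu\in\Lambda\cap\Pi$.
\end{itemize}
If $\q$ has a \CP, then $(*)$ holds by Lemma~\ref{lm:neg}, and a \CP-ideal of $\q$ is one of $\ce$. On the other hand, (iii) implies $(*)$ by (S1) and (S2), and (i) is equivalent to the existence of a \CP-ideal of $\ce$. So we may assume $(*)$ and fix a \CP-ideal $\ah$ of $\ce$. It remains to show that $\ah$ is a \CP\ of $\q$ exactly when (ii) and (iii) hold.

Let $\gamma=\esi_i-\esi_j\in\Lambda$. By $(*)$ and (S2), $\supp\gamma$ avoids the middle node or nodes of the diagram. Hence $j<j'$ or $i>i'$, and by symmetry we discuss the first case. The cascade root $\esi_j-\esi_{j'}$ is not orthogonal to $\gamma$, so it lies in $\K(\ce)\subset\Delta(\ah)$. Moreover,
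\begin{equation}\label{eq:mirror}
 \gamma+(\esi_j-\esi_{j'})=\esi_i-\esi_{j'}=\bar\gamma^{\,*}\in\Delta(\ah).
\end{equation}
It follows that neither $\gamma$ nor $\bar\gamma$ is a root of $\ah$. Since $\Lambda\cap\Delta(\ah)=\varnothing$, (S2) gives $[\q,\ah]\subset\ce$. So $\Psi_\eta$ depends only on $\eta|_\ce$, and $\ah$ is a \CP\ of $\q$ if and only if $\Psi_\zeta$ is injective on $\q/\ah$.

Up to nonzero factors, $\Psi_\zeta$ is given by
\[
 t\mapsto\sum_{\beta\in\K(\ce)}\beta(t)\xi_\beta,\qquad
 e_\delta\mapsto\xi_{\delta^*},\qquad
 e_{-\gamma}\mapsto\xi_{\bar\gamma^*},
\]
for $t\in\q\cap\te$, $\delta\in\Delta(\ce)\setminus\Delta(\ah)$, and $\gamma\in\Lambda$. By (S1), the roots in $\K\setminus\K(\ce)$ vanish on $\q\cap\te$. So $t$ is sent to zero if and only if $w_0t=t$. The root vectors go to basis vectors indexed by roots outside $\K$. These are distinct if and only if $\bar\gamma\notin\Delta(\ce)$ for all $\gamma\in\Lambda$, which is (iii).
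\end{proof}

For the Frobenius envelope of a nilradical, this specialises to \cite[Proposition~5.2]{CP}. The next theorem reduces the description of all \CP's of $\q$ to Theorem~\ref{thm:all}. For $N=2$, the exception is the one in \cite[Remark~4.5]{EO}.

\begin{thm}\label{thm:qall}
Let $\q$ be a $B$-stable subalgebra with a \CP. Then $\q$ and $\q\cap\ut$ have the same \CP's, unless
\[
 \g=\slN\quad\text{and}\quad\q=\BC t\oplus\h_\theta\ \text{ with }\ t=\varpi_1^\vee\ \text{ or }\ t=\varpi_{N-1}^\vee .
\]
In these cases the additional \CP's are the conjugates of the centraliser $\q^t$ under the normaliser of $\q$.
\end{thm}
\begin{proof}
As $\bb(\q)=\bb(\ce)$, the \CP's of $\ce$ are the \CP's of $\q$ lying in $\ut$. The normaliser $P$ of $\q$ is a parabolic subgroup, and any \CP\ $\ah$ of $\q$ is $P$-conjugate to a subalgebra of $\be$.

{\bf (1)} Every \CP\ of $\ce$ lies in the centraliser in $\ce$ of the ideal generated by $\K(\ce)$. By \eqref{eq:mirror}, this centraliser has no roots in $\Lambda$. So it lies in $\bigoplus_{\gamma\in\Delta(\ce)\setminus\Lambda}\g_\gamma$, which is the set of nilpotent elements of the radical of $\q$ and is $P$-stable. Hence $P$ permutes the \CP's of $\ce$. It follows that a \CP\ of $\q$ consisting of nilpotent elements lies in $\ce$.

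{\bf (2)} Suppose that $\ah$ has a non-nilpotent element. Being generated by semisimple and nilpotent elements, $\q$ contains the Jordan components of its elements \cite[Ch.~VII, \S5, Theorem~1]{Bou}. So does $\ah$, as it is its own centraliser in $\q$. After conjugation by $P$, we have $\ah=\ah_s\oplus\ah_n$ with $0\ne\ah_s\subset\te$ and $\ah_n\subset\ut$.

Let $\q=\bigoplus_\lambda\q_\lambda$ be the weight decomposition for $\ah_s$, and let $\eta$ be regular. The map $\Psi_\eta$ is injective on $\bigoplus_{\lambda\ne0}\q_\lambda$. Each $\q_\lambda$ contains a nonzero $\ah_n$-invariant vector, and $\Psi_\eta$ takes such vectors to multiples of $\lambda$, extended by zero on $\ah_n$. Hence the nonzero weights are linearly independent, and for each of them the $\ah_n$-invariants in $\q_\lambda$ form a line.

By (S1), all nonzero restrictions of positive roots to $\ah_s$ occur among these weights. Suppose that two simple roots have nonzero restrictions $\lambda,\lambda'$. We may choose them so that the nodes between them restrict to zero. Then $\lambda+\lambda'$ is also the restriction of a positive root, which contradicts the independence. So only one simple root $\ap$ has a nonzero restriction, and $\ah_s=\BC t$ for the corresponding fundamental coweight $t$. There is now only one nonzero weight. Thus $\ap$ is commutative and $\q=\q^t\oplus\n_\ap$.

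{\bf (3)} The centraliser of $t$ in $\g$ acts faithfully on $\n_\ap$, so we may regard $\ah$ as a subspace of $\End(\n_\ap)$. Injectivity of $\Psi_\eta$ on $\n_\ap$ means that $\ah{\cdot}\eta=\n_\ap^*$. The commutative associative algebra generated by $\ah$ thus has a cyclic vector in $\n_\ap^*$. Its dimension is therefore $\dim\n_\ap$, and it coincides with $\ah$. Consequently, for $\gamma\in\Delta(\n_\ap)$, the nonzero space $[\ah,e_\gamma]$ is $\ah$-stable and contains the invariant line $\g_\theta$. In particular, $\theta-\ap\in\Delta\cup\{0\}$, so $\ap\in\Phi(\theta)$. Since $[\theta:\ap]=1$, this forces $\g=\slN$ and $\ap\in\{\ap_1,\ap_{N-1}\}$.

Now $\bb(\ce)=\dim\ah=N-1$. As $\ce\supset\n_\ap$, the term $\beta=\theta$ of \eqref{eq:b} is already $N-1$, so $\ce\subset\h_\theta$. Next, $\ah_n\subset\h_\theta^t$ and both have dimension $N-2$. Hence they are equal, and $\ce=\h_\theta$. Theorem~\ref{thm:q}(ii) gives $\dim(\q\cap\te)\le\#\K(\ce)=1$. Theorem~\ref{thm:q}(iii) gives $\Lambda=\varnothing$, since $\Lambda\subset\cH_\theta=-w_0\cH_\theta$. Thus $\q=\BC t\oplus\h_\theta$ and $\ah=\q^t$.

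Conversely, for this $\q$ we have $\bb(\q)=N-1$ by Theorem~\ref{thm:q}, and $\q^t$ is abelian of that dimension.
\end{proof}

\section{The ideals with commutative polarisation in each type}\label{s:lists}

Let $\ah[i]$ be the abelian ideal whose roots are the $\gamma$ with $2[\gamma:\ap_i]>[\theta:\ap_i]$. For commutative $\ap_i$, it is $\n_{\ap_i}$. For an ideal $\ce$ in type $\GR Dn$, put $a_\pm=\#\{i<n\mid\esi_i\pm\esi_n\in\Delta(\ce)\}$.

\begin{thm}\label{thm:lists}
In types $\GR An$ and $\GR Cn$, every ideal has a \CP. In type $\GR G2$, an ideal has a \CP\ if and only if it lies in $\h_\theta$. In the other types, an ideal $\ce$ has a \CP\ if and only if $\ce\subset\h_\theta+\ah[i]$ for an index $i$ in the second column below, or $\ce$ is as in the third column.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
$\g$ & $i$ & further ideals\\ \hline
$\GR Bn$, $n\ge3$ & $1,\ n$ & none\\
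$\GR Dn$, $n\ge4$ & $1,\ n-1,\ n$ & $\ap_{2j-1}\notin\Delta(\ce)$ whenever $2j<n$, and\\
 & & $a_+,a_-$ are distinct or both even\\
$\GR E6$ & $1,\ 5$ & $\ce\subset\n_{\{\ap_1,\ap_5,\ap_6\}}$, and $\Delta(\ce)$ contains $\ap_1$ or $\ap_5$\\
$\GR E7$ & $1,\ 3$ & $\ce\subset\n_{\{\ap_1,\ap_2,\ap_6\}}$, and $\ap_1+\ap_2\in\Delta(\ce)$\\
$\GR E8$ & $4,\ 8$ & none\\
$\GR F4$ & $1$ & none
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
{\bf I. Types $\GR An$ and $\GR Cn$.}
For $\mathfrak{sp}_{2n}$, a positive root outside $\n_{\ap_n}$ is $\gamma=\esi_i-\esi_j$, and $\gamma^*=\esi_i+\esi_j\succ\gamma$. So $\ce\cap\n_{\ap_n}$ satisfies \eqref{eq:crit}.

For $0\ne\ce\subset\slN$, we use, as in \cite{CMR}, the numbers $d_p$ and $u_p$ of roots of $\ce$ in column $p$ and in row $p$. Thus $\esi_i-\esi_p\in\Delta(\ce)$ if and only if $i\le d_p$, and $\esi_p-\esi_{i'}\in\Delta(\ce)$ if and only if $i\le u_p$. The sequence $d_p-u_p$ is non-decreasing, starts below zero, and ends above zero. Let $k$ be the last index with $d_k\le u_k$. We check \eqref{eq:crit} for $\ce\cap\n_{\ap_k}$.

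If $\gamma=\esi_i-\esi_p\in\Delta(\ce)$ and $p\le k$, then $i\le d_p\le u_p$, so $\gamma^*=\esi_p-\esi_{i'}\in\Delta(\ce)$. Also $d_{i'}\ge p>i>u_{i'}$, so $i'>k$. If $\gamma=\esi_p-\esi_{i'}\in\Delta(\ce)$ and $p>k$, then $i\le u_p<d_p$, so $\gamma^*=\esi_i-\esi_p\in\Delta(\ce)$. Also $u_i\ge p'>i>d_i$, so $i\le k$. In both cases $\gamma^*\in\Delta(\ce\cap\n_{\ap_k})$.

\smallskip
{\bf II. Condition (H).}
Put $\Gamma=\Delta(\ce)\setminus\cH_\theta$. By \eqref{eq:CDR}, (H) says that for any $\gamma,\delta\in\Gamma$ some coefficient of $\gamma+\delta$ exceeds that of $\theta$. We show that this forces $\Gamma\subset\Delta(\ah[i])$ for one of the listed $i$. In the exceptional types, $\beta_2$ denotes the highest root orthogonal to $\theta$.
\begin{itemize}
\item $\GR Bn$, $\GR Dn$. For $3\le i<j$, the roots $\esi_i$ and $\esi_i-\esi_j$ satisfy $2\gamma\curle\theta$, except for $\esi_i-\esi_n$ in $\GR Dn$. If $\ap_1\in\Gamma$, then $\Gamma=\{\ap_1\}$. In $\GR Dn$, we also have $(\esi_i+\esi_n)+(\esi_l-\esi_n)\curle\theta$ for $3\le i,l<n$. This leaves the stated possibilities.
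\item $\GR G2$. Here $2\beta_2\curle\theta$, so $\Gamma=\varnothing$.
\item $\GR F4$. Here $\theta=(2432)$ and $\beta_2=(2210)$. An excess can occur only at $\ap_1$.
\item $\GR E6$. Here $\theta=(12321;2)$ and $\beta_2=(11111;0)$. Any two roots of $\Gamma$ both involve $\ap_1$ or both involve $\ap_5$.
\item $\GR E7$. Here $\theta=(123432;2)$ and $\beta_2=(122210;1)$. An excess at $\ap_1$ or $\ap_3$ puts both roots in $\ah[1]$ or $\ah[3]$. The only other possibility is an excess at $\ap_2$. Then one of the roots is $\beta_2$, which lies in both ideals.
\item $\GR E8$. Here $\theta=(2345642;3)$ and $\beta_2=(0123432;2)$. An excess at $\ap_4$ or $\ap_8$ puts both roots in $\ah[4]$ or $\ah[8]$. An excess at $\ap_5$, $\ap_6$, or $\ap_7$ requires one of the roots to be $\beta_2$, $\beta_2-\ap_7$, or $\beta_2-\ap_7-\ap_6$, and these lie in both ideals.
\end{itemize}
In the last three cases, take first $\gamma=\delta$ and then $\gamma\ne\delta$. This shows that any two roots of $\Gamma$ lie together in one of the two ideals. Hence so does all of $\Gamma$.

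\smallskip
{\bf III. Condition (A).}
There are no commutative simple roots in $\GR G2$, $\GR F4$, $\GR E8$. For $\ap=\ap_1$ in $\GR Bn$ or $\GR Dn$, we have $\tilde\n_\ap=\h_\theta+\n_\ap$, so (A) implies (H).

In $\GR E6$ and $\GR E7$, we have $\tilde\n_\ap=\h_\theta+\h_{\beta_2}+\n_\ap$, which is the nilradical in the table. If (A) holds and (H) fails, then $\ce\supset\n_\ap\cap\h_{\beta_2}$. The smallest root of this space is $\ap$ for $\GR E6$ and $\ap_1+\ap_2$ for $\GR E7$. Conversely, an ideal inside $\tilde\n_\ap$ having this root contains $\n_\ap\cap(\h_\theta+\h_{\beta_2})$, and so satisfies (A).

In $\GR Dn$, take $\ap=\ap_n=\esi_{n-1}+\esi_n$. The inclusion $\ce\subset\tilde\n_\ap$ says that $\esi_{2j-1}-\esi_{2j}\notin\Delta(\ce)$ for $2j\le n$. For $\beta=\esi_{2j-1}+\esi_{2j}$ with $2j<n$, the smallest root of $\cH_\beta$ in $\n_\ap$ is $\esi_{2j}+\esi_n$, and the largest one outside is $\esi_{2j-1}-\esi_n$. Nesting at $\beta$ is therefore the implication
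\[
 a_-\ge2j-1\ \Longrightarrow\ a_+\ge2j .
\]
For $2j=n$, this implication says that $\esi_{n-1}-\esi_n\notin\Delta(\ce)$. So (A) holds for $\ap_n$ if and only if $\ap_{2j-1}\notin\Delta(\ce)$ for $2j<n$ and $a_-\le2r\le a_+$ for some integer $r$. For $\ap_{n-1}$, exchange $a_+$ and $a_-$. The two cases together give the entry in the table.
\end{proof}

\begin{ex}\label{ex:new}
(1) In $\GR E8$, the only nonzero nilradical with a \CP\ is $\h_\theta$, of dimension $57$. Among all ideals with a \CP\ there are exactly two maximal ones, $\h_\theta+\ah[4]$ and $\h_\theta+\ah[8]$, of dimensions $62$ and $64$.

(2) In $\GR D5$, let $\ce$ be generated by $\esi_3+\esi_5$ and $\esi_3-\esi_5$. It lies in $\tilde\n_{\ap_5}$, which has a \CP. But $a_+=a_-=3$ and (H) fails, so $\ce$ has none. Thus the existence of a \CP\ passes to smaller nilradicals, but not to smaller ideals.
\end{ex}

\end{document}
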